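\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Large Bianchi solutions to the Einstein--Vlasov system]
{Monotone Quantities for Bianchi Spacetimes and the Late-Time Behavior
of Large Solutions to the Einstein--Vlasov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

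\begin{abstract}
We determine the late-time behavior of every expanding solution to the massive
Einstein--Vlasov system of Bianchi type I, II, VI$_0$, VII$_0$ or VIII, with
zero cosmological constant. We assume neither smallness nor any further
symmetry. The momenta of the particles tend to zero, the second fundamental
form is eventually positive definite, and the expansion rates are
asymptotically those of dust. For collisionless matter, this proves two
conjectures of Rendall in all ever-expanding models of class A. We also prove
them in class B, except for the types VI$_h$ with $-4<h<0$. The proofs use
non-polynomial quantities which are monotone for every nonnegative stress
tensor.
\end{abstract}

\maketitle

\section{Introduction}

We study spatially homogeneous solutions to the Einstein--Vlasov system with
particles of unit mass and no cosmological constant. The spacetime is
$[1,\infty)\times G$ with metric $-dt^2+g(t)$. Here $G$ is a simply connected
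three-dimensional Lie group, not of Bianchi type IX, and $g(t)$ is left
invariant. In a left-invariant orthonormal frame $(e_i)$ which is parallel
along $\partial_t$, the Einstein equations read
\begin{equation}\label{eq:E}
\left\{
\begin{aligned}
&\dot k+\theta k=-\Ric+S+\tfrac12(\rho-s),\\
&\theta^2-|k|^2=2K+2\rho,\qquad \operatorname{div}k=-J,
\end{aligned}
\right.
\end{equation}
where $k$ is the matrix of $\frac12\partial_tg$, $\theta=\tr k$, and $\Ric$ is
the Ricci tensor of $g$. Since type IX is excluded, $K=-\frac12\tr\Ric\ge0$.
We identify scalars with multiples of the identity. With $p^0=\sqrt{1+|p|^2}$,
the matter terms are
\begin{equation}\label{eq:mom}
(\varrho,\rho,J,S)=\int_{\R^3}\Big(1,\ p^0,\ p,\ \frac{p\otimes p}{p^0}\Big)f(t,p)\,dp,
\qquad s=\tr S .
\end{equation}
The Vlasov equation says that $f$ is constant along the solutions of
\begin{equation}\label{eq:char}
\dot p_i=-(kp)_i+g([p,e_i],p)/p^0 .
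\end{equation}
By a \emph{Vlasov solution} we mean a classical solution to
\eqref{eq:E}--\eqref{eq:char} such that $\theta(1)>0$ and $f(1,\cdot)\ge0$ is
nonzero and compactly supported. We shall describe these solutions as
$t\to\infty$, for data of any size. Implicit constants may depend on the
solution.

The constraint keeps $\theta$ positive, and \eqref{eq:E} gives the
Raychaudhuri equation
\begin{equation}\label{eq:Ray}
\dot\theta=-|k|^2-\tfrac12(\rho+s).
\end{equation}
Thus $\theta^2/3\le-\dot\theta\le\theta^2$, and so $\theta\asymp t^{-1}$.
Rendall \cite{R94} proved that a homogeneous solution can be continued as long
as $\theta$ stays bounded. Hence all such data give a solution on $[1,\infty)$.
Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $k$, and put
\[
V=\exp\int_1^t\theta,\qquad \cL=\int_1^t\lambda_1,\qquad
P(t)=\sup\{|p|:f(t,p)\neq0\}.
\]
Since $\frac{d}{dt}|p|^2=-2p\cdot kp$ along \eqref{eq:char}, we have
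\begin{equation}\label{eq:P}
P\le P(1)e^{-\cL},\qquad s\le P^2\rho .
\end{equation}
The group is of \emph{class A} if it is unimodular (types I, II, VI$_0$,
VII$_0$, VIII), and of \emph{class B} otherwise. In class A, left-invariant
vector fields are divergence free. The conservation laws for particle number
and energy then become
\begin{equation}\label{eq:cons}
V\varrho=\cN=\text{const}>0,\qquad \frac{d}{dt}(V\rho)=-V\tr(kS).
\end{equation}

In \cite[Section 7]{R02}, Rendall put forward two general statements about
homogeneous models in a phase of unlimited expansion:
\begin{enumerate}
\item[(R1)] massive collisionless matter behaves asymptotically like dust;
\item[(R2)] in a non-vacuum model, every scale factor eventually increases.
\end{enumerate}
For non-diagonal metrics we read (R2) as $\lambda_1>0$ for large $t$. Then the
length of every fixed left-invariant vector field eventually increases. A
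precise form of (R1), recorded by Nungesser \cite{N13}, is that the solution
approaches the same special solution as the Einstein--dust system does.

The known results are of two kinds. Under extra symmetry the Vlasov equation
can be integrated, and the system reduces to finitely many ordinary
differential equations. Large data have been studied in this way for reflection
symmetric models of type I \cite{R96,HU06} and for locally rotationally
symmetric models \cite{RU,R02,CH,He}. Without this reduction, the results
require data close to the expected limit. Nungesser treated type I \cite{N10}
and types II and VI$_0$ \cite{N13,N12}, and Nungesser--Andersson--Bose--Coley
\cite{NABC} treated type V. Lee--Nungesser \cite{LN} treated reflection
symmetric models of type VII$_0$. Recently, Lee--Lee--Nungesser \cite{LLN}
obtained a small data theorem for the Einstein--Boltzmann system in type I. See
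the introduction of Barzegar--Vigneron \cite{BV} for a current account, which
includes massless particles.

Here we remove the smallness and the extra symmetry at the same time. We also
reach types VIII and VII$_h$, which are among the most general Bianchi types.

\subsection{A monotone quantity of \eqref{eq:E}}

The decay of the momenta in class A has a short proof which does not
distinguish between the types.

\begin{theorem}\label{thm:mono}
Put $\Omega=\rho/\theta^2$. Every Vlasov solution satisfies
$\frac{d}{dt}\log(\theta^2Ve^{-2\cL})\le-\Omega\theta$. In class A it follows
that $P(t)\to0$.
\end{theorem}

\begin{proof}
We have $|k|^2\ge\lambda_1^2+\frac12(\theta-\lambda_1)^2
\ge\frac12\theta^2-\theta\lambda_1$, so \eqref{eq:Ray} gives the inequality.
In class A, $\theta^2V\ge\cN/\Omega$, because $\rho\ge\varrho$. Hence
\[
P^2\lesssim e^{-2\cL}\lesssim\Omega\exp\Big(-\int_1^t\Omega\theta\Big).
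\]
If the integral diverges, we are done, since $\Omega\le1$. If it converges,
then $\Omega\to0$, since $\Omega$ is a Lipschitz function of $\log t$ by
\eqref{eq:Ray} and \eqref{eq:cons}.
\end{proof}

\subsection{Main results}

Our result in class A does not need the Vlasov equation. A \emph{kinetic
solution} is a $C^2$ solution to \eqref{eq:E} on $[1,\infty)$, with
$\theta(1)>0$, whose matter terms are the moments \eqref{eq:mom} of nonnegative
measures $f(t,p)\,dp$ such that $V\varrho$ is a positive constant. The second
identity in \eqref{eq:cons} still holds, since it follows from \eqref{eq:E}.

\begin{theorem}\label{thm:A}
For every kinetic solution of class A, we have $\lambda_1>0$ for large $t$ and
$s/\rho\to0$. More precisely, the following hold as $t\to\infty$.
\begin{enumerate}
\item In types I, II, VI$_0$ and VII$_0$, for every $0<\delta<\delta_*$,
\[
t\lambda_i=\pi_i+O(t^{-\delta}),\qquad t^2\rho=\rho_*+O(t^{-\delta}),\qquad
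s/\rho=O(t^{-\pi_1}),
\]
with the constants
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\mathrm{I}&\mathrm{II}&\mathrm{VI}_0&\mathrm{VII}_0\\ \hline
(\pi_1,\pi_2,\pi_3)&(\frac23,\frac23,\frac23)&(\frac12,\frac34,\frac34)
 &(\frac12,\frac12,1)&(\frac23,\frac23,\frac23)\\
\rho_*&\frac43&\frac54&1&\frac43\\
\delta_*&\frac23&\frac12&\frac12&\frac13
\end{array}
\]
For a Vlasov solution, in addition, $P=O(t^{-\pi_1})$.
\item In type VIII,
\[
\lambda_1\sim\frac1{t\log t},\qquad \lambda_2\sim\lambda_3\sim\frac1t,\qquad
\rho\sim\frac{2}{t^2\log t},\qquad \frac s\rho=O\Big(\frac1{\log t}\Big).
\]
For a Vlasov solution, in addition, $P=O(1/\log t)$.
\end{enumerate}
\end{theorem}

A Lie algebra of class B has the form $\R\ltimes_A\R^2$ with $\tr A\ne0$. Put
\begin{equation}\label{eq:kappa}
\kappa=1-4\det A/(\tr A)^2 .
\end{equation}
Then $\kappa=0$ in types IV and V, and $\kappa=-1/h$ in types VI$_h$ ($h<0$)
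and VII$_h$ ($h>0$).

\begin{theorem}\label{thm:B}
Suppose that $\kappa\le1/4$, that is, the type is IV, V, VII$_h$, or VI$_h$
with $h\le-4$. For every Vlasov solution there exists $m\in[0,1)$ such that
\[
t(\lambda_1,\lambda_2,\lambda_3)\to
\Big(\frac{1-m}{1+m^2},\ 1,\ \frac{1+m}{1+m^2}\Big),\qquad t^2\rho\to0 .
\]
Moreover, $P=O(t^{-\delta})$ and $s/\rho=O(t^{-2\delta})$ for every
$\delta<\frac{1-m}{1+m^2}$. In type V, $m=0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The constants in the table are those of the Einstein--de Sitter solution
(I and VII$_0$), the Collins--Stewart dust solution (II), and the
Ellis--MacCallum solution (VI$_0$). The limits in Theorem \ref{thm:B} are the
expansion rates of vacuum plane waves, and of the Milne model if $m=0$. See
\cite{WE} for these solutions.
\item Theorem \ref{thm:A} applies to tilted dust with any number of streams.
It also applies to every future global classical solution to the massive
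Einstein--Boltzmann system, since collisions conserve the particle number. We
make no claim about global existence for that system.
\item We do not settle (R1) and (R2) in types VI$_h$ with $-4<h<0$. This range
includes type III.
\end{enumerate}
\end{remark}

Products of fractional powers are a classical source of monotone functions for
non-tilted fluids \cite{WH,WE,HU10}. Versions for tilted fluids were found by
Hervik--Lim--Sandin--Uggla \cite{HLSU} in type II, and by Hervik--van den
Hoogen--Lim--Coley \cite{HHLC} in types VI$_0$ and VII$_0$. The functions in
Section \ref{sec:3} are modeled on those for dust, with $V^{-1}$ in place of
the density. With this choice every stress term has a favorable sign, and the
rest mass gives a lower bound. In Section \ref{sec:4} we use the reduced
Hamiltonian $\theta^3V$ of Fischer--Moncrief \cite{FM}. We also remove fast
oscillations by correction terms, as is done for fluids in \cite{WHU,HHTW};
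see \cite{Ri} for the vacuum case. Plane waves were identified as attractors
for tilted fluids of types IV and VII$_h$ in \cite{HHC}, by local analysis and
numerics. We have not found Theorem \ref{thm:mono}, the identity
\eqref{eq:Z8}, or the function \eqref{eq:Phi} in the literature.

Section \ref{sec:2} rewrites \eqref{eq:E} in an adapted frame. Theorem
\ref{thm:A} is proved in Section \ref{sec:3} for types I, II and VI$_0$, and
in Section \ref{sec:4} for types VII$_0$ and VIII. Section \ref{sec:5}
contains the proof of Theorem \ref{thm:B}.

\section{Reduction of the system}\label{sec:2}

For trace-free symmetric $2\times2$ matrices we put
$\ip\sigma\mu=\frac12\tr(\sigma\mu)$ and $|\mu|^2=\ip\mu\mu$. Then $\mu$ has
eigenvalues $\pm|\mu|$, and $\sigma\mu+\mu\sigma=2\ip\sigma\mu$. Let $j$ be
the rotation of $\R^2$ by $\pi/2$. The map $\mu\mapsto\mu j$ is a rotation by
$\pi/2$ of the plane of these matrices.

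In class A, one has $[X,Y]=n(X\times Y)$ with $n$ symmetric \cite{Mi}, and
$\dot n=kn+nk-\theta n$. For a suitable orientation, the eigenvalues
$-b,n_2,n_3$ of $n$ satisfy
\[
\begin{array}{llll}
\mathrm{II}:& b>0,\ n_2=n_3=0;\qquad &\mathrm{VI}_0:& b=0,\ n_2n_3<0;\\
\mathrm{VII}_0:& b=0,\ n_2,n_3>0; &\mathrm{VIII}:& b>0,\ n_2,n_3>0 .
\end{array}
\]
In these four types, we take for $e_1$ a unit eigenvector for the simple
eigenvalue $-b$. We write $n|_{e_1^\perp}=N+\mu$, with $N$ scalar and $\mu$
trace free, and we put $u=0$.

In class B, we take for $e_1$ a unit normal to the abelian ideal $\R^2$. We
write
\[
[e_1,z]=-Az\quad(z\in\R^2),\qquad A=u+(N+\mu)j,
\]
with $u,N$ scalar and $\mu$ trace-free symmetric. The sign of $e_1$ is chosen
so that $u>0$, and we put $b=0$.

In both cases, let $\omega=\nabla_te_1$ and transport $e_2,e_3$ by
$\nabla_te_i=-\omega_ie_1$. In this frame we write
\[
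k=\begin{bmatrix}x&w^T\\ w&k_\perp\end{bmatrix},\qquad
k_\perp=\tfrac12y+\sigma,\qquad s_1=S_{11},\qquad s_\perp=s-s_1,
\]
with $\sigma$ trace free. Thus $\theta=x+y$.

\begin{proposition}\label{prop:red}
We have $|\omega|\le|w|$. Moreover, $\omega=w$ in type II, and $\omega=-w$ if
$b=0$. The following equations hold, with $|r|\le\frac12s_\perp+|w|^2$:
\begin{gather}
\dot b=(x-y)b,\quad \dot u=-xu,\quad \dot N=-xN+2\ip\sigma\mu,\quad
\dot\mu=-x\mu+2N\sigma,\label{eq:n}\\
\dot x=-\theta x-\tfrac12b^2+2|\mu|^2+2u^2+\tfrac12(\rho+s_1-s_\perp)
 +2\omega\cdot w,\label{eq:x}\\
\dot y=-\theta y+b^2+2bN+4u^2+\rho-s_1-2\omega\cdot w,\label{eq:y}\\
\dot\sigma=-\theta\sigma-(2N+b)\mu+2u\mu j+r,\label{eq:sig}\\
\dot w=-\theta w+(k_\perp-x)\omega+O(s),\label{eq:w}\\
xy+\tfrac14y^2=K+\rho+|\sigma|^2+|w|^2,\qquad
K=\tfrac14b^2+bN+|\mu|^2+3u^2.\label{eq:H}
\end{gather}
Further,
\begin{equation}\label{eq:M}
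|(N+b+\mu)w|\le\rho\ \text{ in class A},\qquad
J_1=2\ip\sigma{\mu j}+u(y-2x)\ \text{ in class B}.
\end{equation}
\end{proposition}

\begin{proof}
For a symmetric tensor $T$, the rotation of the frame adds
\[
2\omega\cdot T_{1\perp},\qquad (T_\perp-T_{11})\omega,\qquad
-\omega\otimes T_{1\perp}-T_{1\perp}\otimes\omega
\]
to the derivatives of the blocks $T_{11}$, $T_{1\perp}$, $T_\perp$,
respectively. In class A we apply this to $n$. The diagonal blocks give
\eqref{eq:n}, and the mixed block gives
\begin{equation}\label{eq:om}
\omega=-(N+b+\mu)^{-1}(N-b+\mu)w .
\end{equation}
In class B, the vectors $e_2,e_3$ stay in a fixed ideal. This forces
$\omega=-w$ and
\begin{equation}\label{eq:Adot}
\dot A=-xA+[k_\perp,A],
\end{equation}
which is again \eqref{eq:n}. The statements on $\omega$ follow.

In class A, the Ricci eigenvalues are $\frac12(n_1^2-(n_2-n_3)^2)$ and its
cyclic permutations, where $n_1=-b$. In class B, let
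$D=\frac12(A+A^T)=u+\mu j$. Then $\Ric_{11}=-\tr D^2$ and
$\Ric_\perp=\frac12[A,A^T]-2uD$; see \cite{Mi,WE}. In both cases
$\Ric_{1\perp}=0$ and
\[
\Ric_{11}=\tfrac12b^2-2|\mu|^2-2u^2,\qquad
\Ric_\perp=-\tfrac12b^2-bN-2u^2+(2N+b)\mu-2u\mu j .
\]
Now \eqref{eq:E} gives \eqref{eq:x}--\eqref{eq:H}, where $r$ is the trace-free
part of $S_\perp-\omega\otimes w-w\otimes\omega$. In class A, in an eigenframe
of $n$, the momentum constraint gives $|(n_1-n_2)k_{12}|=|J_3|$ and
$|(n_1-n_3)k_{13}|=|J_2|$. In class B it gives $J_1=\tr(Dk_\perp)-x\tr D$.
This proves \eqref{eq:M}.
\end{proof}

By \eqref{eq:H}, $y(4x+y)>0$. Since $4\theta=3y+(4x+y)>0$, both factors are
positive. Hence
\begin{equation}\label{eq:equiv}
y>0,\qquad 4x+y>0,\qquad
\alpha x+\beta y\asymp\theta\quad\text{if }0<\alpha<4\beta .
\end{equation}
We put $\nu=|N^2-|\mu|^2|^{1/2}$, so that $\dot\nu=-x\nu$. The trace-free part
$\hat k$ of $k$ satisfies
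$|\hat k|^2=\frac16(2x-y)^2+2|\sigma|^2+2|w|^2$. From \eqref{eq:E} we have, in
every type,
\begin{equation}\label{eq:th}
\dot\theta+\tfrac12\theta^2=\tfrac12K-\tfrac34|\hat k|^2-\tfrac12s .
\end{equation}

Since $\rho-s=\int f/p^0\,dp$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\varrho^2/\rho\le\rho-s\le\varrho,\qquad\text{and hence}\qquad
\rho-\varrho\le s\le2(\rho-\varrho).
\end{equation}

\begin{lemma}\label{lem:cool}
A kinetic solution of class A satisfies $\theta^2V\ge\cN$. If $\lambda_1\ge0$
for large $t$, then $V\rho-\cN$, $Vs$, $s/\rho$ and $t^2s$ are all
$O(e^{-\cL})$.
\end{lemma}

\begin{proof}
The first claim follows from $\theta^2\ge\rho\ge\varrho$. For large $t$,
\eqref{eq:cons} and \eqref{eq:CS} give
$\frac{d}{dt}(V\rho-\cN)\le-\lambda_1Vs\le-\lambda_1(V\rho-\cN)$. We integrate
this, and use \eqref{eq:CS} and $\cN/V\le\rho\lesssim t^{-2}$.
\end{proof}

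In Sections \ref{sec:3} and \ref{sec:4}, a prime denotes $d/d\tau$, where
$\tau=\log t$. A bar denotes multiplication by $t$ for $\theta,x,y,\sigma,w,b,
N,\mu,\nu$, and by $t^2$ for the matter terms and $K$. We use three standard
facts about functions of $\tau\ge0$.
\begin{enumerate}
\item[(F1)] If $F$ is Lipschitz and $\int_\tau^{\tau+1}|F|\to0$, then $F\to0$.
This applies if $F\in L^1$ or $F\in L^2$.
\item[(F2)] If $F\to0$ and $F'=F_1+o(1)$ with $F_1$ Lipschitz, then $F_1\to0$.
\item[(F3)] Let $B$ be a constant matrix whose eigenvalues have real parts
less than $-\delta$. If $F'=(B+o(1))F+O(e^{-\delta\tau})$, then
$F=O(e^{-\delta\tau})$.
\end{enumerate}
For part (1) of Theorem \ref{thm:A}, it suffices to prove the estimates of
$\lambda_i$ and $\rho$. Indeed, they give $e^{-\cL}\asymp t^{-\pi_1}$, and the
rest follows from Lemma \ref{lem:cool} and \eqref{eq:P}.

\section{Convergence to self-similar dust solutions}\label{sec:3}

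\begin{proposition}\label{prop:Z}
In type II, let $\ell=6x+5y$ and $Z=\ell V^{10/21}b^{-1/21}$. Then
\begin{equation}\label{eq:Z2}
\ell\dot Z/Z=-\tfrac8{21}(3x-y)^2-8|\sigma|^2-6|w|^2-2s_1-3s_\perp .
\end{equation}
In types VI$_0$ and VII$_0$, let $\ell=2x+3y$ and $Z=\ell V^{2/5}\nu^{-1/5}$.
Then
\begin{equation}\label{eq:Z6}
\ell\dot Z/Z=-\tfrac45(x-y)^2-4|\sigma|^2-2|w|^2-2s_1-s_\perp .
\end{equation}
In types II and VI$_0$, $Z$ has a positive lower bound.
\end{proposition}

\begin{proof}
In type II, \eqref{eq:x}, \eqref{eq:y} and \eqref{eq:H} give
\begin{align*}
\dot\ell+\theta\ell&=8(K+\rho)+2|w|^2-2s_1-3s_\perp\\
&=8xy+2y^2-8|\sigma|^2-6|w|^2-2s_1-3s_\perp .
\end{align*}
The logarithmic derivative of $Z/\ell$ is $\theta-\frac2{21}\ell$, and
$8xy+2y^2-\frac2{21}\ell^2=-\frac8{21}(3x-y)^2$. This proves \eqref{eq:Z2}.
In types VI$_0$ and VII$_0$,
\begin{align*}
\dot\ell+\theta\ell&=4(K+\rho)+2|w|^2-2s_1-s_\perp\\
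&=4xy+y^2-4|\sigma|^2-2|w|^2-2s_1-s_\perp .
\end{align*}
The logarithmic derivative of $Z/\ell$ is $\theta-\frac15\ell$, and
$4xy+y^2-\frac15\ell^2=-\frac45(x-y)^2$. This proves \eqref{eq:Z6}.
By \eqref{eq:equiv}, the two functions satisfy
\begin{equation}\label{eq:Zlow}
Z\asymp(\theta^2V)^{10/21}(\theta/b)^{1/21}\quad\text{and}\quad
Z\asymp(\theta^2V)^{2/5}(\theta/\nu)^{1/5},
\end{equation}
respectively. Here $\theta^2V\ge\cN$. Moreover, $b\le2\theta$ in type II, and
$\nu\le|\mu|\le\theta$ in type VI$_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} in types I, II and VI$_0$]
{\bf Step 1}. Consider type I, where $\Ric=0$. By \eqref{eq:th},
$\theta V^{1/2}$ is nonincreasing. Since it has a positive lower bound,
$t\hat k\in L^2(d\tau)$. By \eqref{eq:E} and (F1), $t\hat k\to0$. Lemma
\ref{lem:cool} gives $\bar s\to0$, and then \eqref{eq:th} gives
$\bar\theta\to2$. Hence $V=t^{2+o(1)}$ and $\bar s\le t^{-2/3+o(1)}$. Since
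$|\frac{d}{dt}(V\hat k)|\le Vs$, we get $t|\hat k|\le t^{-2/3+o(1)}$. By
\eqref{eq:th}, $\frac{d}{dt}\theta^{-1}=\frac12+O(t^{-\delta})$ for all
$\delta<\frac23$. Thus $tk=\frac23+O(t^{-\delta})$, and the constraint gives
the estimate of $\rho$.

{\bf Step 2}. We prove convergence in types II and VI$_0$. Here
$|N|\le|\mu|$. By Proposition \ref{prop:red}, the barred geometric variables
and $\bar\rho$ are therefore bounded and Lipschitz. By Proposition
\ref{prop:Z}, the right hand sides of \eqref{eq:Z2} and \eqref{eq:Z6},
multiplied by $t^2$, belong to $L^1(d\tau)$. Hence (F1) gives
\[
k/\theta\to\diag(\tfrac14,\tfrac38,\tfrac38)\ \text{ in II},\qquad
k/\theta\to\diag(\tfrac12,\tfrac14,\tfrac14)\ \text{ in VI}_0 .
\]
By Lemma \ref{lem:cool}, $\bar s\to0$. It follows that
\begin{align*}
(3\bar x-\bar y)'&=\tfrac12\bar\rho-10\bar K+o(1)&&\text{in II},\\
(\bar x-\bar y)'&=2\bar K-\tfrac12\bar\rho+o(1),\qquad
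\bar\sigma'=-2\bar N\bar\mu+o(1)&&\text{in VI}_0 .
\end{align*}
By (F2), these right hand sides tend to zero. Together with \eqref{eq:H}, this
shows that $\rho/\theta^2$ tends to $\frac5{16}$ in II and to $\frac14$ in
VI$_0$. In both cases \eqref{eq:Ray} gives $\frac{d}{dt}\theta^{-1}\to\frac12$,
so that $\bar\theta\to2$. We conclude that
\[
(\bar x,\bar y,\bar b)\to(\tfrac12,\tfrac32,\tfrac12)\ \text{ in II},\qquad
(\bar x,\bar y,\bar\nu,\bar N)\to(1,1,\tfrac12,0)\ \text{ in VI}_0 .
\]

{\bf Step 3}. We derive the rates. Fix $0<\delta<\frac12$. Since
$t\lambda_1\to\frac12$, Lemma \ref{lem:cool} gives $\bar s=O(t^{-\delta})$. By
\eqref{eq:w}, $\bar w'=(-c+o(1))\bar w+O(\bar s)$, with $c=\frac34$ in II and
$c=\frac12$ in VI$_0$. Hence $\bar w=O(t^{-\delta})$.

In type II, $\bar\sigma'=(-1+o(1))\bar\sigma+O(t^{-\delta})$. In type VI$_0$,
put $z_1=\ip{\bar\sigma}{\bar\mu}$ and $z_2=\ip{\bar\sigma}{\bar\mu j}$, so
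that $|z|\asymp|\bar\sigma|$ for large $t$. Then
\[
\bar N'=2z_1,\qquad z_1'=-z_1-\tfrac12\bar N,\qquad z_2'=-z_2,
\]
up to errors $o(1)(|\bar N|+|z|)+O(t^{-\delta})$. The eigenvalues of this
system have real parts $-\frac12$ and $-1$. By (F3), $\bar\sigma$ and $\bar N$
are $O(t^{-\delta})$ in both types.

We now eliminate $\rho$ by \eqref{eq:H}, and put
$X=\bar x-\bar x^2-\frac12\bar x\bar y+\frac18\bar y^2$. Up to errors
$O(t^{-\delta})$,
\begin{align*}
\bar x'&=X-\tfrac58\bar b^2,&\bar y'&=\bar y-\tfrac34\bar y^2+\tfrac34\bar b^2,&
\bar b'&=(1+\bar x-\bar y)\bar b&&\text{in II},\\
\bar x'&=X+\tfrac32\bar\nu^2,&\bar y'&=\bar y-\tfrac34\bar y^2-\bar\nu^2,&
\bar\nu'&=(1-\bar x)\bar\nu&&\text{in VI}_0 .
\end{align*}
The limits found in Step 2 are equilibria of these systems. The linearizations
there have the characteristic polynomials
$(\zeta+1)(\zeta^2+\zeta+\frac58)$ and $(\zeta+1)(\zeta^2+\zeta+\frac12)$. All
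roots have real part at most $-\frac12$, so (F3) gives convergence at the rate
$t^{-\delta}$. The estimate of $\rho$ follows from \eqref{eq:H}.
\end{proof}

\section{Asymptotics in the oscillatory types}\label{sec:4}

In this section the type is VII$_0$ or VIII, so that $|\mu|<N$. Put
\[
\Gamma=\ip\sigma\mu/N,\qquad E=|\sigma|^2+|\mu|^2,\qquad
\bar\Gamma=t\Gamma,\qquad\bar E=t^2E .
\]
Then $|\Gamma|\le|\sigma|$. By \eqref{eq:n} and \eqref{eq:sig},
\begin{align}
\dot\Gamma&=-\theta\Gamma+2|\sigma|^2-(2+b/N)|\mu|^2-2\Gamma^2+\ip r\mu/N,
\label{eq:Gam}\\
\dot E&=-(\theta+x)E-y(|\sigma|^2-|\mu|^2)-2b\ip\sigma\mu+2\ip r\sigma .
\label{eq:En}
\end{align}
The function $N$ enters \eqref{eq:y} only through $bN\le K$. Hence
$\bar x,\bar y,\bar w,\bar b,\bar E$ are bounded and Lipschitz. The same is
true of $\bar\rho$, by \eqref{eq:cons}.

\begin{lemma}\label{lem:freq}
We have $\nu/\theta\to\infty$. In particular, $\eps:=\theta/N\to0$.
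\end{lemma}

\begin{proof}
In type VII$_0$, let $Z$ be as in \eqref{eq:Z6}. Then
$Z\gtrsim(\theta/\nu)^{1/5}$ by \eqref{eq:Zlow}. In type VIII, let
$Z=\theta^3V$. By \eqref{eq:Ray},
\[
\theta\dot Z/Z=-3|\hat k|^2-\tfrac32(\rho+s).
\]
Since $b\nu^2V$ is constant and $b\nu\le K\le\theta^2$, we have
$Z\gtrsim\theta/\nu$. In both types it is thus enough to show that the
nonincreasing function $Z$ tends to zero.

Suppose that it does not. Let $z=\bar x-\bar y$ in VII$_0$ and
$z=2\bar x-\bar y$ in VIII. Then
$z^2+|\bar\sigma|^2+|\bar w|^2+\bar s\in L^1(d\tau)$, and in type VIII also
$\bar\rho\in L^1(d\tau)$. We say that $F$ has mean zero if
$T^{-1}\int_0^TF\,d\tau\to0$. The function
$F_0=|z|+|\bar\sigma|+|\bar w|+\bar s$ has mean zero, and so does the
derivative of any bounded function. By \eqref{eq:Gam},
$2|\bar\mu|^2\le-\bar\Gamma'+CF_0$. Hence $|\bar\mu|^2$ has mean zero. By
\eqref{eq:x} and \eqref{eq:y},
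\[
z'+O(F_0+|\bar\mu|^2)=
\begin{cases}-\frac12\bar\rho&\text{in VII}_0,\\
-2\bar b^2-2\bar b\bar N&\text{in VIII}.\end{cases}
\]
Therefore $\bar K+\bar\rho+|\bar\sigma|^2+|\bar w|^2$ has mean zero in both
types. By \eqref{eq:H}, this function equals $\frac5{16}\bar\theta^2+O(|z|)$
in VII$_0$ and $\frac13\bar\theta^2+O(|z|)$ in VIII. This contradicts
$\bar\theta\gtrsim1$.
\end{proof}

From now on $t$ is large. We have $(|\mu|+b)/N\lesssim\eps$ and
$\theta|\Gamma|\le\eps E$. Hence \eqref{eq:M} and \eqref{eq:Gam} give
\begin{equation}\label{eq:avg}
|w|\lesssim\eps\theta,\qquad
\dot\Gamma=2|\sigma|^2-2|\mu|^2+O(\eps E+|r|E^{1/2}/N).
\end{equation}
The corrected energy $\tilde E=E+\frac12y\Gamma$ equals $(1+O(\eps))E$. Since
$\dot y=O(\theta^2)$, \eqref{eq:En} and \eqref{eq:avg} yield
\begin{equation}\label{eq:Et}
\frac{d}{dt}\tilde E=-\big(\theta+x+O(\eps\theta+b)\big)\tilde E
+O(|r|\tilde E^{1/2}).
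\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A} in type VII$_0$]
Let $\ell=\theta+\frac12\Gamma\sim\theta$. By \eqref{eq:th} and
\eqref{eq:avg},
\[
\dot\ell+\tfrac12\theta\ell
=-\tfrac18(2x-y)^2-\tfrac12E-\tfrac32|w|^2-\tfrac12s+O(\eps)(E+|w|^2+s).
\]
Thus $\ell V^{1/2}$ is eventually nonincreasing. It has a positive lower
bound, and so $(2\bar x-\bar y)^2+\bar E+|\bar w|^2$ belongs to $L^1(d\tau)$.
By (F1), $t\hat k\to0$ and $\bar K\to0$. Lemma \ref{lem:cool} and
\eqref{eq:th} now give $\bar s\to0$ and $\bar\theta\to2$.

Hence $V=t^{2+o(1)}$ and $\nu=t^{-2/3+o(1)}$. By Lemma \ref{lem:cool} and
\eqref{eq:avg}, $s+|w|^2\le t^{-8/3+o(1)}$. Since $t(\theta+x)\to\frac83$,
\eqref{eq:Et} and Young's inequality give, for each $\gamma>0$ and large $t$,
\[
\frac{d}{dt}\tilde E\le-\big(\tfrac83-\gamma\big)t^{-1}\tilde E+C_\gamma t^{-4}.
\]
Thus $E\le t^{-8/3+o(1)}$. Then \eqref{eq:x} and \eqref{eq:y} give
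$|\frac{d}{dt}(V(2x-y))|\le t^{-2/3+o(1)}$, so that
$|2\bar x-\bar y|\le t^{-2/3+o(1)}$. By \eqref{eq:th}, the same bound holds
for $|\bar\theta-2|$. Hence $tk=\frac23+O(t^{-\delta})$ for all
$\delta<\frac13$, and \eqref{eq:H} gives the estimate of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} in type VIII]
{\bf Step 1}. We find the limit of $tk$. By \eqref{eq:x}, \eqref{eq:y} and
\eqref{eq:H},
\[
\Big(\frac{d}{dt}+\frac y2\Big)(2x+y)
=-2x^2-\tfrac12b^2+2|\mu|^2-2|\sigma|^2-2|w|^2+2\omega\cdot w-s_\perp .
\]
Put $\ell=2x+y+\Gamma\asymp\theta$ and $Z=\ell(b\nu)^{-1/2}(N/\nu)^{1/4}$. The
logarithmic derivative of $Z/\ell$ is $\frac12(y+\Gamma)$. With
\eqref{eq:Gam}, we obtain
\begin{equation}\label{eq:Z8}
\ell\frac{\dot Z}Z=-2x^2-\tfrac12b^2-\tfrac32\Gamma^2-\frac bN|\mu|^2
-2|w|^2+2\omega\cdot w-s_\perp+\frac{\ip r\mu}N .
\end{equation}
By \eqref{eq:om}, $\omega=-w+O(\eps|w|)$. So the right hand side is at most
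$-\frac12(x^2+b^2+|w|^2+s_\perp)$ for large $t$. Moreover $Z\gtrsim1$, since
$b\nu\le\theta^2$ and $\nu\le N$. Hence
$\bar x^2+\bar b^2+|\bar w|^2+\bar s_\perp\in L^1(d\tau)$, and
$\bar x,\bar b,\bar w\to0$.

Integrating the equation for $\bar x$ over $[\tau,\tau+1]$, we find
$\int_\tau^{\tau+1}(|\bar\mu|^2+\bar\rho)\to0$. Since $\bar\Gamma\to0$,
\eqref{eq:avg} then gives $\int_\tau^{\tau+1}|\bar\sigma|^2\to0$. By (F1),
$\bar E\to0$ and $\bar\rho\to0$. Now \eqref{eq:Ray}, \eqref{eq:H} and
$N/\nu\to1$ show that
\[
tk\to\diag(0,1,1),\qquad t^2b\nu\to1 .
\]
Let $a=b\nu V$. Then $\dot a=xa$ and $V\sim at^2$. Both $a$ and $\nu$ are
$t^{o(1)}$, and hence
\begin{equation}\label{eq:small}
b+\eps\theta+|w|\le t^{-2+o(1)}.
\end{equation}

{\bf Step 2}. We prove that $\lambda_1>0$ and $a\to\infty$. By \eqref{eq:x}
and \eqref{eq:small},
\begin{equation}\label{eq:Vx}
\frac{d}{dt}(Vx)=V\big(2|\mu|^2+\tfrac12(\rho-s)+s_1\big)+O(t^{-1}).
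\end{equation}
Since $t\lambda_1\to0$, \eqref{eq:cons} gives $V\rho\le t^{o(1)}$. By
\eqref{eq:CS}, $V(\rho-s)\ge\cN^2/(V\rho)\ge t^{-o(1)}$. Thus \eqref{eq:Vx}
gives $x\ge t^{-1-o(1)}$. For large $t$ we have $|\lambda_1-x|\le|w|$. In view
of \eqref{eq:small}, it follows that
\[
\lambda_1\sim x>0,\qquad e^{\cL}\asymp a .
\]
By Lemma \ref{lem:cool}, $V\rho$ is now bounded, so that $V(\rho-s)\gtrsim1$.
Using \eqref{eq:Vx} again, we get $Vx\gtrsim t$ and
$\dot a\sim Vx/t^2\gtrsim t^{-1}$. Hence $a\gtrsim\log t$. This proves the
bounds on $s/\rho$ and $P$. It also shows that $V\rho\to\cN$ and $Vs\to0$.

{\bf Step 3}. We find the constants. For large $t$ we have
$k_\perp\ge\frac3{4t}$ and $|w|^2\le\frac x{4t}$. Hence
$k\ge\frac1{2t}\diag(0,1,1)$, and $\tr(kS)\ge s_\perp/(2t)$. By
\eqref{eq:cons}, $Vs_\perp/t\in L^1(dt)$. Since $\tilde E^{1/2}\lesssim t^{-1}$,
it follows from \eqref{eq:small} that $F=V|r|\tilde E^{1/2}\in L^1(dt)$. By
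\eqref{eq:Et} and $\eps\theta+b=o(x)$,
\[
\frac{d}{dt}(V\tilde E)\le-\tfrac12xV\tilde E+CF .
\]
Since $x>0$ and $\int^\infty x\,dt=\infty$, we get $VE\to0$. Now
\eqref{eq:Vx} gives $Vx\sim\frac12\cN t$, and therefore
$a\sim\frac12\cN\log t$. Thus $V\sim\frac12\cN t^2\log t$, which yields
$x\sim(t\log t)^{-1}$ and $\rho\sim\cN/V\sim2(t^2\log t)^{-1}$.
\end{proof}

\section{Asymptotics in class B}\label{sec:5}

Here we use the time $\eta=\int_1^tu\,dt$, and a prime denotes $d/d\eta$. We
divide $x,y,w,\sigma,k_\perp,N,\mu,A$ by $u$, and $\varrho,\rho,J,S,r$ by
$u^2$, without changing the notation. The momentum $p$ is not rescaled. By
\eqref{eq:kappa}, $|\mu|^2-N^2=\kappa$. We put
\[
d=\mu j,\quad \xi=\sigma-d,\quad q=y-2,\quad U=\ip\xi\mu,\quad W=\ip\xi d,\quad
M=N^2+\tfrac14 .
\]
The assumption $\kappa\le\frac14$ means that $|\mu|^2\le M$. We define
\begin{equation}\label{eq:Phi}
\Phi=2x+y+\ip\xi Y,\qquad Y=\frac{N\mu-\frac12d}{M}.
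\end{equation}

\begin{proposition}\label{prop:Phi}
If $\kappa\le\frac14$, then $q>0$, $\Phi\ge(1-2^{-1/2})(2x+y)$, and
\[
\Phi'\le-\tfrac32q-3|w|^2-\tfrac12s_\perp .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:M},
\[
0<\rho+J_1=q\big(x+\tfrac14y+\tfrac32\big)-|\xi|^2-|w|^2 .
\]
With \eqref{eq:equiv}, this gives $q>0$. Next, $|Y|^2=|\mu|^2/M\le1$. By
\eqref{eq:H},
\[
|\xi|^2\le2(|\sigma|^2+|\mu|^2)\le2xy+\tfrac12y^2\le\tfrac12(2x+y)^2 .
\]
This proves the lower bound on $\Phi$.

Since $dj=-\mu$, Proposition \ref{prop:red} gives
\begin{equation}\label{eq:xi}
N'=2U,\qquad \mu'=2N(\xi+d),\qquad \xi'=-y\xi-qd-2N\xi j+r .
\end{equation}
Using also \eqref{eq:x}, \eqref{eq:y}, \eqref{eq:H} and
$|\sigma|^2-|\mu|^2=|\xi|^2+2W$, we obtain
\begin{align*}
(2x+y)'&=-2q-\tfrac12q^2-2(|\xi|^2+2W)-4|w|^2-s_\perp,\\
U'&=-yU+2N(|\xi|^2+2W)+\ip r\mu,\\
W'&=-yW-q|\mu|^2-4NU+\ip rd .
\end{align*}
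Let $\psi_1=NU/M$, $\psi_2=W/(2M)$ and $\psi=\psi_1-\psi_2=\ip\xi Y$. Then
$M'=4\psi_1M$, and
\begin{align*}
\psi_1'&=-(y+4\psi_1)\psi_1+\frac{2U^2}M
 +\Big(2-\frac1{2M}\Big)(|\xi|^2+2W)+\frac{N\ip r\mu}M,\\
\psi_2'&=-(y+4\psi_1)\psi_2-\frac{q|\mu|^2}{2M}-2\psi_1+\frac{\ip rd}{2M}.
\end{align*}
Combining these equations, with $y=2+q$, we find
\[
\Phi'=-\Big(2-\frac{|\mu|^2}{2M}\Big)q
+\Big[-\frac{q^2}2-(q+4\psi_1)\psi+\frac{4U^2-|\xi|^2}{2M}\Big]
+\ip rY-4|w|^2-s_\perp .
\]
We have $U^2+W^2=|\mu|^2|\xi|^2\le M|\xi|^2$. Hence
\[
\frac{4U^2-|\xi|^2}{2M}\le\frac{4N^2U^2-W^2}{2M^2}=2\psi_1^2-2\psi_2^2 .
\]
The bracket is therefore at most $-\frac12q^2-q\psi-2\psi^2\le0$. Since
$|\mu|^2\le M$ and $\ip rY\le\frac12s_\perp+|w|^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
{\bf Step 1}. We control the geometry. By Proposition \ref{prop:Phi} and
\eqref{eq:equiv}, $x+y=\theta/u$ is bounded. Hence $u\gtrsim t^{-1}$, and
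$\eta\to\infty$ as $t\to\infty$. By \eqref{eq:H} and $N^2=|\mu|^2-\kappa$, all
rescaled variables are bounded. The geometric variables and $\rho$ are then
Lipschitz in $\eta$.

Below, $L^1$ refers to $d\eta$. Proposition \ref{prop:Phi} gives
$q+|w|^2+s_\perp\in L^1$. By \eqref{eq:xi}, $|\xi|'\le-2|\xi|+q|\mu|+|r|$
almost everywhere, and so $\xi\in L^1$. Thus $q,\xi,w\to0$. Since
$N'=2U\in L^1$, $|\mu|$ converges to some $m\ge0$. Equation \eqref{eq:y} reads
$y'=4-y^2+\rho-s_1+2|w|^2$, so the nonnegative function $\rho-s_1$ belongs to
$L^1$. Finally, \eqref{eq:H} gives
\begin{equation}\label{eq:xB}
x=1+m^2+\tfrac12\rho+o(1).
\end{equation}

{\bf Step 2}. We control the particles. Write $p=(p_1,p_\perp)$ and
$v=p_1/p^0$. In the adapted frame, \eqref{eq:char} becomes
\begin{equation}\label{eq:charB}
p_1'=-xp_1-2w\cdot p_\perp+\frac{p_\perp\cdot Ap_\perp}{p^0},\qquad
p_\perp'=-(k_\perp+vA^T)p_\perp .
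\end{equation}
By \eqref{eq:Adot}, $(A^T)'=[A^T,k_\perp]$. Hence $\tilde p=(2-A^T)p_\perp$
solves the same linear equation as $p_\perp$. Since $\tr A=2$ and
$\det A=1-\kappa>0$, we have $A^T\tilde p=(1-\kappa)p_\perp$. Therefore
\[
(1-\kappa)\,p_\perp\cdot Ap_\perp+\tilde p\cdot A\tilde p
=2(1-\kappa)|p_\perp|^2 .
\]
Put $Q=(1-\kappa)|p_\perp|^2+|\tilde p|^2\asymp|p_\perp|^2$. Since
$k_\perp=\frac12(A+A^T)+\frac12q+\xi$, we obtain
\begin{equation}\label{eq:Q}
Q'\le-4(1-\kappa)(1+v)|p_\perp|^2+(q+2|\xi|)Q .
\end{equation}
The following bounds are uniform over the support of $f$. As $q,\xi\in L^1$,
\eqref{eq:Q} shows that $p_\perp$ is bounded. By \eqref{eq:xB}, $x\ge\frac12$
for large $\eta$, so \eqref{eq:charB} shows that $p_1$ is bounded. Thus
$1+v\gtrsim1$. By \eqref{eq:Q}, $p_\perp$ then decays exponentially in $\eta$.
By \eqref{eq:charB}, so do $p_1$ and $P$.

Since $s_1\le P^2\rho$, Step 1 now gives $\rho\in L^1$. Hence $\rho\to0$ and
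$x\to1+m^2$.

{\bf Step 3}. We prove that $m<1$. The function
$\Phi=2(x-y)+6+3q+\ip\xi Y$ decreases to $2m^2+4$. Hence
\[
x-y\ge m^2-1-\tfrac32q-\tfrac12|\xi| .
\]
We have $\operatorname{div}e_1=2u$ and
$\operatorname{div}e_2=\operatorname{div}e_3=0$. Conservation of the particle
current therefore gives
\[
(\log\varrho)'=x-y-2\frac{\int vf\,dp}{\int f\,dp}\ge x-y-2P .
\]
Recall that $q,\xi,P\in L^1$. If $m\ge1$, then $\varrho$ has a positive lower
bound. This contradicts $\varrho\le\rho\to0$.

To finish, note that $\frac{d}{dt}u^{-1}=x\to1+m^2$, so that
$tu\to(1+m^2)^{-1}$. The eigenvalues of $k_\perp$ tend to $1\pm m$, and
$w\to0$. Undoing the rescaling, we obtain the stated limits. The rates follow
from \eqref{eq:P}. In type V we have $\mu=0$, and hence $m=0$.
\end{proof}

\end{document}
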